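# Large deviations at all scales for nonlinear functionals of long-memory moving averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a moving average with light-tailed innovations and covariances of order $h^{-D}$, $0<D<1$. Let $F$ have power (Hermite) rank $m$. We find the logarithmic tail asymptotics of $\sum_{i\le n}F(X_i)$, with exact constants, at every scale from the standard deviation up to $n$. The classical limit theorems have one critical point, $mD=1$. The deviations have a second one, $mD=2$, beyond which the tail is stretched exponential and is governed by a fractional Sobolev problem. We obtain the exact range of the Gaussian moderate deviation principle, and a large deviation principle for the empirical process at speed $n^D$.

## 1. Introduction and results

### Setting

Let $(Z_j)_{j\in\mathbb Z}$ be i.i.d. with mean $0$, variance $1$, and $Ee^{c|Z_0|}<\infty$ for some $c>0$. Let
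$$X_i=\sum_{k\ge0}a_kZ_{i-k},\qquad a_k\sim k^{-\alpha},\qquad \tfrac12<\alpha<1,\qquad D=2\alpha-1 .$$
Then $\operatorname{Cov}(X_0,X_h)\sim c_\alpha h^{-D}$, where $c_\alpha=\int_0^\infty t^{-\alpha}(1+t)^{-\alpha}dt$. We study
$$S_n=\sum_{i=1}^nF(X_i),\qquad EF(X_0)=0,$$
under either of the following hypotheses.

- **(H1)** $F$ is smooth, and its derivatives of all orders $\ge1$ are bounded.
- **(H2)** $F$ is Borel with $|F(x)-F(y)|\le C(1+|x-y|)$, the variable $Z_0$ has a density, and $|Ee^{itZ_0}|\le C|t|^{-c}$ for some $c>0$.

Thus (H2) allows every bounded or Lipschitz $F$. In both cases $G(y)=EF(X_0+y)$ is smooth. The *rank* $m$ is the least $r\ge1$ with $G^{(r)}(0)\ne0$. We assume it is finite and put $g=G^{(m)}(0)/m!$. For Gaussian $X$, $m$ is the Hermite rank.

### Previous results

The fluctuations of $S_n$ are classical [DM, Ta, BM, HH]. If $mD<1$, they have size $n^{1-mD/2}$ and a limit in the $m$-th Wiener chaos. If $mD>1$, they are Gaussian of size $\sqrt n$, as for independent variables.

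Much less is known about deviations.

- Ghosh and Samorodnitsky [GS] proposed measuring memory through large deviations. They proved functional deviation principles for $F(x)=x$, where the moment generating function is explicit.
- The principles for empirical measures of Donsker–Varadhan [DV] and L. Wu [W1] assume a continuous spectral density, which excludes long memory. Capacity-order principles are known for Gaussian harmonic crystals [BD, CD].
- Moderate deviation principles for general nonlinear $F$ assume short memory [DGW, Ts].
- Under long memory, there are Gaussian moderate deviation results for quadratic functionals [BrD, DGW] and in a fixed Wiener chaos [ST], in restricted ranges. There is also one for rank-one functionals in a logarithmic range [PSZW].
- For time integrals of powers of a Gaussian process, Valov and Meerson [VM] predicted a localization transition by a non-rigorous optimal-path method. Their threshold is $mD=2$, with the degree in place of the rank. Their localized phase has a different exponent from ours, because powers grow superlinearly.

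### Results

Put $q=2/D$ and $\mu=\min(m,q)$. Define
$$s_n^2=\begin{cases}0,&mD<1,\\ 2\,m!\,g^2c_\alpha^m\,n\log n,&mD=1,\\ \sigma^2n,&mD>1,\end{cases}\qquad 
\beta=\begin{cases}0,&mD\le1,\\ \sum_{k\ge0}E[F(X_k)Z_0],&mD>1,\end{cases}$$
where $\sigma^2=\lim \operatorname{Var}(S_n)/n$. Lemma 3.1 shows that $\sigma^2>\beta^2$. For Gaussian innovations, $\beta=0$. Let $b_n=(s_n^2-\beta^2n)^{1/2}$.

For $u\in L^2(\mathbb R)$ and $v\in\mathbb R$ set
$$Tu(t)=\int_{-\infty}^t(t-s)^{-\alpha}u(s)\,ds,\qquad 
\Phi_n(u,v)=\int_0^nG(Tu)+\beta\int_0^nu+b_nv,$$
$$R_n(x)=\inf\{\tfrac12(|u|_2^2+v^2):\Phi_n(u,v)\ge x\}.$$
Define
$$\kappa=\begin{cases}\inf\{\frac12|u|_2^2:\ g\int_0^1(Tu)^m\ge1\},&mD<2,\\[2pt]
\inf\{\frac12|u|_2^2:\ \int_0^\infty G(Tu)\ge1\},&mD\ge2.\end{cases}$$
The constant $\kappa$ is positive. If $mD<2$, it is finite exactly when $m$ is odd or $g>0$. If $mD\ge2$, it is finite exactly when $\sup G>0$. So it is always finite for at least one of $F$ and $-F$.

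**Theorem 1 (tails at all scales).** Suppose $\kappa<\infty$, and let $x=x_n$ satisfy $s_n+n^{1-mD/2}\ll x\ll n$. Then
$$-\log P(S_n\ge x)\sim R_n(x),$$
and $R_n(x)$ is asymptotic to the following expressions.

| regime | threshold $x_n^*$ | $x\ll x_n^*$ | $x\gg x_n^*$ |
|---|---|---|---|
| $mD<1$ | $n^{1-mD/2}$ | (empty range) | $\kappa n^D(x/n)^{2/m}$ |
| $mD=1$ | $\sqrt n(\log n)^{m/(2m-2)}$ | $x^2/(2s_n^2)$ | $\kappa n^D(x/n)^{2/m}$ |
| $1<mD<2$ | $n^{(m\alpha-1)/(m-1)}$ | $x^2/(2\sigma^2n)$ | $\kappa n^D(x/n)^{2/m}$ |
| $mD\ge2$ | $n^{1/(2-D)}$ | $x^2/(2\sigma^2n)$ | $\kappa x^D$ |

If $mD\ge1$, and either $\beta=0$ or $mD>2$, then throughout the range
$$R_n(x)\sim\min_{0\le y\le x}\Big\{\frac{(x-y)^2}{2s_n^2}+\kappa n^D(y/n)^{2/\mu}\Big\}.\tag{1.1}$$

In the variational problem, the last column corresponds to a small shift of $X$ over all of $[0,n]$ when $mD<2$. When $mD>2$, it corresponds to a shift of order one over a length of order $x$.

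**Corollary 2 (exact Gaussian range).** Let $mD\ge1$ and $s_n\ll x_n\ll n$. Then $S_n/x_n$ satisfies the large deviation principle (LDP) with speed $x_n^2/s_n^2$ and rate $y^2/2$ if and only if $x_n=o(x_n^*)$.

**Theorem 3 (linear scale and empirical process).**

(a) $S_n/n$ satisfies the LDP with speed $n^D$ and good rate function
$$I(y)=\inf\Big\{\tfrac12|u|_2^2:\int_0^1G(Tu)=y\Big\}.$$

(b) Let $P_y$ be the law of $(X_j+y)_{j\in\mathbb Z}$. The empirical process $n^{-1}\sum_{i=1}^n\delta_{(X_{i+j})_j}$ satisfies the LDP in the weak topology with speed $n^D$ and good rate function
$$\mathcal I(Q)=\inf\Big\{\tfrac12|u|_2^2:\ Q=\int_0^1P_{Tu(t)}\,dt\Big\}.$$
Part (b) needs no density assumption.

The rate $I$ is finite on the range of $G$ and vanishes only at $0$. Hence the speed is $n^D$ for every finite rank. **Large deviations detect the memory of $X$ even when the variance and the central limit theorem for $F(X)$ do not.**

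All these results follow from one reduction principle. Let
$$B(t)=\{(u,v):|u|_2^2+v^2\le2t\},\qquad \rho_n(p)=n(p/n^D)^{\mu/2},\qquad z_n(p)=s_n\sqrt p+\rho_n(p).$$

**Theorem 4 (reduction at every speed).** Let $p=p_n\to\infty$ with $p\le n^D$, and let $z=z_n(p)$. For all $t,\delta>0$,
$$P\big(\operatorname{dist}(S_n,\Phi_n(B(tp)))>\delta z\big)\le e^{-tp+o(p)},$$
and, uniformly in $(u,v)\in B(tp)$,
$$P\big(|S_n-\Phi_n(u,v)|\le\delta z\big)\ge e^{-tp-o(p)}.$$

Apart from the special cases listed above, these results are, to my knowledge, new even for Gaussian $X$. Unlike [GS], we restrict to scalar, causal filters with power asymptotics. If $\kappa=\infty$, Theorem 4 still holds, but we do not identify the upper tail for $x\gg x_n^*$.

**Method.** We split $S_n$ according to lags, using the martingale decomposition of Ho and Hsing [HH]. Short lags give a Gaussian term, and intermediate lags are superexponentially negligible. Long lags give a functional of low metric complexity. For this last part we use a net argument in the spirit of [L] and of nonlinear large deviation theory [ChD, A].

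## 2. Tools

Until Section 6, $p\to\infty$ and $2\le p\le n^D$. We write $\ell=p^{1/D}$, $\rho=\rho_n(p)$ and $z=z_n(p)$. The norm of $L^r(P)$ is $\|\cdot\|_r$, and $|\cdot|_r$ is the norm of a sequence or function. Implicit constants never depend on $n$, $p$ or a lag.

A sequence of random variables $\xi_n$ is *negligible at scale* $y_n$ if $p^{-1}\log P(|\xi_n|>\delta y_n)\to-\infty$ for every $\delta>0$. By Markov's inequality, $\|\xi_n\|_p=o(y_n)$ is sufficient.

Let $\mathcal F_j=\sigma(Z_i:i\le j)$, $\psi(y)=\min(1,|y|)$ and $\tau_k=(1+k)^{-D/2}$. Put
$$W_i^k=\sum_{l\ge k}a_lZ_{i-l},\qquad A_ku=\Big(\sum_{l\ge k}a_lu_{i-l}\Big)_{1\le i\le n}.$$
The Hardy–Littlewood–Sobolev inequality gives $|Tu|_q\lesssim|u|_2$ and $|A_ku|_q\lesssim|u|_2$. Also $|A_ku|_\infty\lesssim\tau_k|u|_2$. Hölder's inequality then gives
$$|A_ku|_r\lesssim n^{1/r-D/2}|u|_2\quad(1\le r\le q),\qquad |A_ku|_r\lesssim(1+k)^{1/r-D/2}|u|_2\quad(r\ge q).\tag{2.1}$$
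The first bound also holds for $Tu$ on $(0,n)$, and for any kernel dominated by $C(1+l)^{-\alpha}$.

**Lemma 2.1.** Let $H$ be a bounded subset of a finite-dimensional subspace of $\ell^2(\mathbb Z)$, and let $\mathfrak N(x)=\sup_{h\in H}|\langle h,x\rangle|$. Let $\omega$ be an i.i.d. symmetric exponential sequence. Uniformly in $\nu\ge1$,
$$\|\mathfrak N(Z)\|_\nu\lesssim E\mathfrak N(\omega)+\sqrt\nu\sup_H|h|_2+\nu\sup_H|h|_\infty .$$
In particular, $\|W_i^k\|_\nu\lesssim\nu\tau_k$.

*Proof.* By approximation we may use finitely many coordinates. Symmetrization and tail comparison [LT, Lemma 4.6] give $\|\mathfrak N(Z)\|_\nu\lesssim\|\mathfrak N(\omega)\|_\nu$. Talagrand's inequality [T] states that $P(\omega\in A)\ge1/2$ implies
$$P(\omega\notin A+C\sqrt t\,B_{\ell^2}+Ct\,B_{\ell^1})\le2e^{-t}.$$
Apply it to $A=\{\mathfrak N\le2E\mathfrak N(\omega)\}$ and integrate. ∎

**Lemma 2.2.**

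(a) If $2\le r\le q$ and $k\ge0$, then $\big\|\sum_{i=1}^n\psi(W_i^k)^r\big\|_p\lesssim n\tau_k^r+n(p/n^D)^{r/2}$.

(b) If $r\ge q$ and $k\ge\ell$, then $\big\|\sum_{i=1}^n|W_i^k|^r\big\|_p\lesssim n\tau_k^r+k(p/k^D)^{r/2}$.

*Proof.* For (b), Lemma 2.1 and (2.1) give
$$\big\||A_kZ|_r\big\|_{rp}\lesssim n^{1/r}\tau_k+\sqrt p\,k^{1/r-D/2}+pk^{1/r-\alpha}.$$
The last term is at most the middle one, since $p\le k$.

For (a), fix $s$ with $1/\alpha<s<\min(2,1/D)$. Put $\lambda=n^{1/r}(\tau_k+\sqrt p\,n^{-D/2})$ and
$$\mathfrak N(x)=\inf\{|f|_r/\lambda+|f'|_s/p:\ A_kx=f+f'\}.$$
Taking $f'=0$ shows that $E\mathfrak N(\omega)\lesssim1$ and $\mathfrak N(x)\lesssim|x|_2/\sqrt p$. Taking $f=0$ shows that $\mathfrak N(x)\le|a|_s|x|_1/p$. So Lemma 2.1 gives $\|\mathfrak N(Z)\|_{rp}\lesssim1$.

Since $\psi(y+y')^r\lesssim|y|^r+|y'|^s$, the norm in (a) is $\lesssim\lambda^r+p^s$. Finally, $p^s\le\ell\le n(p/n^D)^{r/2}$. ∎

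**Lemma 2.3.** Let $(d_j)$ be finitely many $(\mathcal F_j)$-martingale differences with
$$|d_j|\le\min\{B(1+|Z_j|),\ w_j(1+|Z_j|)^m\},$$
where $B$ is a constant and $w_j$ is predictable. With $V=\sum w_j^2$,
$$\Big\|\sum d_j\Big\|_p\lesssim\sqrt{p\|V\|_p}+pB.$$

*Proof.* For $0<\lambda\le c/B$, Taylor's formula gives $E[e^{\pm\lambda d_j}|\mathcal F_{j-1}]\le e^{C\lambda^2w_j^2}$. Hence $P(\lambda|\sum d_j|-C\lambda^2V>t)\le2e^{-t}$, and so $\|\sum d_j\|_p\lesssim\lambda\|V\|_p+p/\lambda$. Optimize over $\lambda$. ∎

## 3. Decomposition by lags

We first record a smoothing property. For every $k$ and $r$, there is $k'$ such that $y\mapsto EF(y+\sum_{k\le l<k'}a_lZ_l)$ has bounded derivatives of orders $1,\dots,r$.

This is clear under (H1). Under (H2), the characteristic function of the sum and its first three derivatives decay faster than any prescribed power once $k'$ is large. Its density $f$ then satisfies $|f^{(i)}(x)|\lesssim(1+|x|)^{-3}$ for $i\le r$. The derivatives in question equal $\pm\int(F(y+x)-F(y))f^{(i)}(x)\,dx$, and so are bounded.

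Let $F_k(y)=EF(y+\sum_{l<k}a_lZ_l)$. Fix $k_0\ge1$ such that the derivatives of $F_k$ of orders $1,\dots,m+1$ are bounded uniformly in $k\ge k_0$. Then
$$|F_k^{(r)}(y)|\lesssim(\psi(y)+\tau_k)^{m-r}\qquad(1\le r\le m,\ k\ge k_0).\tag{3.1}$$
Indeed, this is clear if $r=m$ or $|y|\ge1$. For $r<m$ we have $EF_k^{(r)}(W_0^k)=G^{(r)}(0)=0$, so
$$F_k^{(r)}(y)=E[F_k^{(r)}(y)-F_k^{(r)}(W_0^k)].$$
The mean value theorem and downward induction on $r$ give (3.1). Taylor's formula also gives
$$|G'(y)|\lesssim\psi(y)^{m-1}\le|y|^{\mu-1},\qquad |G(y)|\lesssim|y|^\mu.\tag{3.2}$$

Define
$$\Delta_{j,k}=E[F(X_{j+k})|\mathcal F_j]-E[F(X_{j+k})|\mathcal F_{j-1}],\qquad M_k=\sum_{i=1}^n\Delta_{i-k,k}.$$
For every $K$,
$$S_n=\sum_{k<K}M_k+\sum_{i=1}^nF_K(W_i^K).\tag{3.3}$$
Write $Y=W_{j+k}^{k+1}$, which is $\mathcal F_{j-1}$-measurable. If $E'$ averages over an independent copy $Z'$ of $Z_j$, then
$$\Delta_{j,k}=E'[F_k(Y+a_kZ_j)-F_k(Y+a_kZ')].\tag{3.4}$$
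By (3.1) for $k\ge k_0$, and by the growth bound on $F$ for $k<k_0$,
$$|\Delta_{j,k}|\lesssim(1+k)^{-\alpha}\min\{1+|Z_j|,\ (\psi(Y)+\tau_k)^{m-1}(1+|Z_j|)^m\}.\tag{3.5}$$

**Lemma 3.1 (variances).**

(a) If $mD>1$, then $d=\sum_k\Delta_{0,k}$ converges in $L^2$. Moreover $\sigma^2=Ed^2$, $\beta=E[dZ_0]$ and $\sigma^2>\beta^2$.

(b) If $mD=1$ and $d=\sum_{k_0\le k<L}\Delta_{0,k}$, then as $L\to\infty$,
$$Ed^2\sim2\,m!\,g^2c_\alpha^m\log L,\qquad E[dZ_0]=O(1).$$

*Proof.* In both cases $m\ge2$.

(a) By (3.5), $\|\Delta_{0,k}\|_2=\|M_k\|_2/\sqrt n\lesssim(1+k)^{-(1+mD)/2}$, which is summable. Truncating the sum over $k$ gives the formulas for $\sigma^2$ and $\beta$.

It remains to show that $d$ is not a multiple of $Z_0$. The variable $Y_h=\prod_{s=0}^{m-1}Z_{-sh}$ is orthogonal to $Z_0$, and $E[dY_h]=\sum_kE[F(X_k)Y_h]$. We use the zero-bias identity $E[Z_0\varphi(Z_0)]=E\varphi'(Z^*)$ of [GR], where $Z^*$ has density $x\mapsto E[Z_0;Z_0>x]$. Applying it to $F_{k_0}$ in each of the $m$ variables gives
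$$E[F(X_k)Y_h]=\big(m!\,g+O(k^{-\alpha})\big)\prod_{s=0}^{m-1}a_{k+sh}\qquad(k\ge k_0).$$
For $k<k_0$, smooth $F$ with a fixed block of lags starting at $k_0$, and apply the identity for $s\ge1$ only. This gives $O(h^{-(m-1)\alpha})$. Therefore, as $h\to\infty$,
$$E[dY_h]\sim m!\,g\,h^{1-m\alpha}\int_0^\infty\prod_{s=0}^{m-1}(t+s)^{-\alpha}dt,$$
which is nonzero.

(b) Let $U_r^k=\sum_{k\le l_1<\dots<l_r}\prod_ia_{l_i}Z_{-l_i}$, with $U_0^k=1$. We claim the following form of the Ho–Hsing expansion:
$$\|F_k^{(m-r)}(W_0^k)-m!\,g\,U_r^k\|_2\lesssim\tau_k^{r+1}\qquad(0\le r\le m,\ k\ge k_0).$$
For $r=0$ it holds because $F_k^{(m)}$ is Lipschitz. Assume it for $r-1$. Taylor's formula, (3.1) and $|a_l|\lesssim\tau_l^2$ give
$$F_l^{(m-r)}(W_0^l)-F_{l+1}^{(m-r)}(W_0^{l+1})=m!\,g\,a_lZ_{-l}U_{r-1}^{l+1}+O_{L^2}(l^{-\alpha}\tau_l^r).\tag{3.6}$$
The errors are orthogonal martingale differences, and $G^{(m-r)}(0)=0$. Summing over $l\ge k$ proves the claim.

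For $r=m$, the left side of (3.6) is $\Delta_{-l,l}$, and the error norms are summable. By stationarity, up to $O_{L^2}(1)$,
$$d=m!\,g\,Z_0\sum_{k_0\le k<L}a_k\sum_{1\le t_1<\dots<t_{m-1}}\prod_ia_{k+t_i}Z_{-t_i}.$$
The right side is orthogonal to $Z_0$. Its second moment is
$$(m!\,g)^2\sum_{|h|<L-k_0}\big(e_{|h|}(k_0)-e_{|h|}(L-|h|)\big),\qquad e_h(k)=\sum_{k\le l_1<\dots<l_m}\prod_ia_{l_i}a_{l_i+h}.$$
Since $\sum_la_l^2a_{l+h}^2=o(h^{-2D})$, we have $e_h(k_0)\sim(c_\alpha h^{-D})^m/m!=c_\alpha^m/(m!\,h)$. Also $|e_h(L-h)|\lesssim L^{-mD}=1/L$. This proves (b). ∎

Consequently $b_n\asymp s_n$ and $\sqrt{np}\lesssim z\lesssim n$.

Choose any $\varepsilon=\varepsilon_n\to0$ with $\varepsilon\ge1/\log p$, and put
$$K=\lceil\varepsilon\Lambda\rceil,\qquad \Lambda=\begin{cases}n,&mD<2,\\ z,&mD\ge2.\end{cases}$$

**Lemma 3.2 (intermediate lags).** Let $\gamma=\alpha+\frac12\min((m-1)D,1)$. Uniformly in $0\le L\le K$,
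$$\sum_{L\le k<K}\|M_k\|_p\lesssim\sqrt{np}\sum_{L\le k<K}(1+k)^{-\gamma}+o(z).$$
Note that $\gamma>1$ if $mD>1$, and $\gamma=(1+mD)/2$ if $mD\le1$.

*Proof.* Put $r=2(m-1)$ and $V_k=\|\sum_{i=1}^n(\psi(W_i^{k+1})+\tau_k)^r\|_p$. By Lemma 2.3 and (3.5),
$$\|M_k\|_p\lesssim(1+k)^{-\alpha}(\sqrt{pV_k}+p).$$
The terms $p$ contribute $O(pK^{1-\alpha})=o(pn^{1-\alpha})=o(\sqrt{np})$. If $m=1$, then $V_k=n$ and we are done.

If $2\le r\le q$, then $mD<2$. In Lemma 2.2(a), the first term gives the stated series. The second contributes
$$K^{1-\alpha}\sqrt{np}\,(p/n^D)^{(m-1)/2}=(K/n)^{1-\alpha}\rho=o(z).$$

If $r>q$, then Lemma 2.2(a) with exponent $q$ gives $V_k\lesssim n/(1+k)+\ell$. The first term again gives the stated series. The second gives terms $(\ell/(1+k))^\alpha$. If $mD\ge2$, their sum is $O(\ell^\alpha K^{1-\alpha})=o(z)$, because $\ell\le z$.

If $r>q$ and $mD<2$, use this bound for $k<\ell$ and Lemma 2.2(b) for $k\ge\ell$. Here $mD/2>\alpha$, so in both ranges the extra term is $O((\ell/(1+k))^{mD/2})$. The sum of these terms is $O(\rho(K/n)^{1-mD/2})=o(z)$. ∎

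## 4. Short lags

It suffices to prove Theorem 4 along some subsequence of any given subsequence. We may therefore assume that one of the following holds.

- **Case I:** $mD>1$ and $p=o(n^D)$.
- **Case II:** $mD=1$ and $p\le(\log n)^3$.
- **Case III:** $mD<1$; or $mD=1$ and $p>(\log n)^3$; or $mD>1$ and $p\asymp n^D$.

**Lemma 4.1.** In Cases I and II there are martingale differences $d_1,\dots,d_n$ with the following properties. Write $\chi_j=E[d_j^2|\mathcal F_{j-1}]$ and $\chi_j'=E[d_jZ_j|\mathcal F_{j-1}]$.

(a) $\sqrt p\,|d_j|/s_n\lesssim n^{-c}(1+|Z_j|)$ for some $c>0$.

(b) $\|\sum_{k<K}M_k-\sum_jd_j\|_p=o(z)$.

(c) $\|\sum_j\chi_j-s_n^2\|_p=o(s_n^2)$, and $\sup_{|f|_2\le1}\|\sum_{j=1}^nf_j(\chi_j'-\beta)\|_p=o(s_n)$.

*Proof.* We take $d_j$ to be a sum of $\Delta_{j,k}$ over lags below some $L$. With the choices of $L$ below, Lemma 3.1 reduces (c) to the estimate
$$\sup_{|f|_2\le1}\Big\|\sum_{j=1}^nf_j(\chi_j-E\chi_j)\Big\|_p=o(\sqrt n)\tag{4.1}$$
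and its analogue for $\chi'$.

*Case I.* Let $d_j=\sum_{k<L}\Delta_{j,k}$, with $L$ fixed for the moment. By (3.4), $\chi_j$ and $\chi_j'$ are bounded continuous functions of $Y_j=(W_{j+k}^{k+1})_{k<L}$. Under (H2), continuity follows from the density of $Z_0$ and the continuity of translation in $L^1_{\rm loc}$. We prove (4.1) for $\varphi(Y_j)$, for every bounded continuous $\varphi$.

Suppose first that $\varphi$ is also Lipschitz. Delete from $Y_j$ all lags $\ge J$. The resulting sequence is $J$-dependent, so by Hoeffding's inequality its centered weighted sum has $L^p$ norm $O(\sqrt{Jp})$. By Cauchy–Schwarz and Lemma 2.2(a), the deletion costs $O_L(\sqrt n(\tau_J+\sqrt p\,n^{-D/2}))$. Let $n\to\infty$ and then $J\to\infty$.

For general $\varphi$, choose bounded Lipschitz functions $\varphi^-\le\varphi\le\varphi^+$ with $E(\varphi^+-\varphi^-)^2(Y_0)\le\eta$. Replacing $\varphi$ by $\varphi^-$ changes the weighted sum by at most $(\sum_j(\varphi^+-\varphi^-)^2(Y_j))^{1/2}$. By the Lipschitz case, this has $L^p$ norm at most $(\eta n+o(n))^{1/2}$. This proves (4.1) for fixed $L$.

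Now let $L=L_n\to\infty$ so slowly that (4.1) persists and $L\le\log n$. Then (a) follows from (3.5). The sums $M_k$ and $\sum_{j=1}^n\Delta_{j,k}$ differ by $2k$ terms, so all boundary terms together have norm $O(L^2p)=o(z)$. Lemma 3.2 gives (b).

*Case II.* Let $d_j=\sum_{k_0\le k<L}\Delta_{j,k}$ with $L=\lfloor n/(\log n)^A\rfloor$, where $A$ is a large constant. Then $|d_j|\lesssim n^{1-\alpha}(1+|Z_j|)$, which gives (a).

By Lemma 2.3, the boundary terms at lag $k$ have norm $O(p^mk^{-1/2})$. Their total is $O(p^m\sqrt L)=o(\sqrt n)$. By Lemma 3.2, the omitted lags contribute $O(\sqrt{np}\log\log n)+o(z)=o(z)$. This gives (b).

For (4.1) we use the coupling method of W. B. Wu [W2]. Replace $Z_{j-t}$, $t\ge1$, by an independent copy. By (3.4) and (3.1) with $r=2$, this changes $\Delta_{j,k}$ in $L^{2p}$ by at most
$$Cp^mk^{-\alpha}\tau_k^{m-2}t^{-\alpha}\lesssim p^mk^{D/2-1}t^{-\alpha}.$$
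Also $\|d_j\|_{2p}\lesssim p^{2m}\log n$. So $\chi_j$ and $\chi_j'$ change in $L^p$ by at most $\Theta t^{-\alpha}$, where $\Theta=Cp^{3m}L^{D/2}\log n$.

The same bound then holds for $E[\chi_j|\mathcal F_{j-t}]-E[\chi_j|\mathcal F_{j-t-1}]$, and likewise for $\chi'_j$. Burkholder's inequality and the adjoint of (2.1) bound the norm in (4.1) by
$$Cp\,\Theta\Big(\sum_l\Big(\sum_{j>l}|f_j|(j-l)^{-\alpha}\Big)^2\Big)^{1/2}\lesssim p\,\Theta\,n^{(1-D)/2}.$$
This is $o(\sqrt n)$ if $A$ is large. ∎

Let $\mathcal H=\ell^2(\mathbb Z)\oplus\mathbb R$, with Hilbert norm $|\cdot|$. For $h=(f,\theta)\in\mathcal H$ write $|h|_\infty=|f|_\infty$.

**Proposition 4.2.** On a possibly enlarged probability space there are variables $N=N_n$ such that
$$\sum_{k<K}M_k-\beta\sum_{j=1}^nZ_j-b_nN$$
is negligible at scale $z$. Moreover, $\zeta(h)=\langle f,Z\rangle+\theta N$ satisfies
$$\log Ee^{\zeta(h)}=\tfrac12|h|^2+o(p)\tag{4.2}$$
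for every deterministic sequence $h=(f,\theta)$ with $|h|^2=O(p)$ and $|h|_\infty\to0$.

*Proof.* In Case III we have $s_n\sqrt p=o(z)$, and Lemma 3.2 with $L=0$ gives $\|\sum_{k<K}M_k\|_p=o(z)$. Take $N$ standard normal and independent of $Z$.

In Cases I and II, set $\tilde d_j=d_j\mathbf 1\{\chi_1+\dots+\chi_j\le2s_n^2\}$ for $1\le j\le n$, and $\tilde d_j=0$ otherwise. By Lemma 4.1(c), $\tilde d_j=d_j$ for all $j$ outside an event of superexponentially small probability.

Let $\xi_j=\theta\tilde d_j/s_n+f_jZ_j$. Then $Q=\sum_jE[\xi_j^2|\mathcal F_{j-1}]\le Cp$ deterministically. We claim that, also deterministically,
$$\Gamma:=\sum_j\log E[e^{\xi_j}|\mathcal F_{j-1}]=Q/2+o(p).$$
Since $|\xi_j|\le o(1)(1+|Z_j|)$, only the third-order Taylor remainders need attention. Those from $f_jZ_j$ sum to $O(\sum|f_j|^3)=o(p)$. For $\xi_j'=\theta\tilde d_j/s_n$, use Lemma 4.1(a) and split at $|Z_j|=(\log n)^2$. This gives
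$$E[|\xi_j'|^3e^{2|\xi_j'|}|\mathcal F_{j-1}]\le o(1)E[\xi_j'^2|\mathcal F_{j-1}]+n^{-2},$$
and the claim follows.

By Lemma 4.1(c), $Q-Q_0$ is negligible at scale $p$, where
$$Q_0=\theta^2+\frac{2\theta\beta}{s_n}\sum_{j=1}^nf_j+|f|_2^2.$$
We have $\Gamma\ge0$ and $Ee^{\sum\xi_j-\Gamma}=1$. Applying the claim to $2\xi_j$ gives $Ee^{2\sum\xi_j}\le e^{Cp}$. By Cauchy–Schwarz, the event $|\Gamma-Q_0/2|>\delta p$ therefore contributes superexponentially little to both $Ee^{\sum\xi_j}$ and $Ee^{\sum\xi_j-\Gamma}$. Hence $\log Ee^{\sum\xi_j}=Q_0/2+o(p)$.

The choice $N=(\sum_j\tilde d_j-\beta\sum_{j=1}^nZ_j)/b_n$ diagonalizes $Q_0$ and gives (4.2). ∎

## 5. Long lags and proof of Theorem 4

We need three estimates, in which $e_j$ denotes a coordinate vector:
$$n^{1/\mu}\tau_K=o(z^{1/\mu}),\qquad \sqrt p\,|A_Ku|_\mu\lesssim z^{1/\mu}|u|_2,\qquad p\sup_j|A_Ke_j|_\mu=o(z^{1/\mu}).\tag{5.1}$$
The second is (2.1). For the first and third, divide the left sides by $z^{1/\mu}$.

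- If $mD<2$, the ratios are $O(\varepsilon^{-D/2}p^{-1/2})$ and $O(\varepsilon^{-\alpha}\sqrt{p/n})$.
- If $mD\ge2$, use $z^2\gtrsim np$, $z\ge\ell$ and $|A_Ke_j|_q\lesssim K^{1/q-\alpha}$. The ratios are $O((\varepsilon p)^{-1/q})$ and $O(\varepsilon^{-\alpha}p^{1-\alpha/D})$.

All four ratios tend to zero.

Give $\mathbb R^n\times\mathbb R$ the norm $|(y,y')|_*=|y|_\mu+|y'|$, and define
$$\mathcal L(u,v)=\Big(z^{-1/\mu}A_Ku,\ z^{-1}\big(\beta\textstyle\sum_{j=1}^nu_j+b_nv\big)\Big).$$
Let $\mathbb B=\{h\in\mathcal H:|h|^2\le2tp\}$. By (5.1), the sets $\mathcal L\mathbb B$ are bounded uniformly in $n$.

**Proposition 5.1.** For $t,\delta>0$,
$$P\big(\operatorname{dist}(\mathcal L(Z,N),\mathcal L\mathbb B)>3\delta\big)\le e^{-tp+o(p)}.$$
For every sequence $h_*\in\mathbb B$,
$$P\big(|\mathcal L(Z,N)-\mathcal Lh_*|_*\le3\delta\big)\ge e^{-tp-o(p)}.$$

*Proof.* **A net.** The image of the dual unit ball under $\mathcal L^*$ is $\mathcal K=\mathcal K_1+[-1,1]h_0$, where
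$$\mathcal K_1=\{(z^{-1/\mu}A_K^*f,0):|f|_{\mu'}\le1\},\qquad h_0=z^{-1}(\beta\mathbf 1_{[1,n]},b_n),$$
and $\mu'$ is the conjugate exponent. By (5.1) and $z\gtrsim\sqrt{np}$,
$$\sup_{\mathcal K}|h|=O(p^{-1/2}),\qquad\sup_{\mathcal K}|h|_\infty=o(1/p).\tag{5.2}$$

Let $w=n^{1/\mu}\tau_Kz^{-1/\mu}$, which tends to $0$. The mean of $\sup_{\mathcal K_1}\langle h,\cdot\rangle$ is $O(w)$ for both Gaussian and exponential coordinates. Put $\eta=\max(\sqrt w,1/p)$. By Sudakov's minoration [LT, Theorem 3.18], $\mathcal K_1$ has an $\eta p^{-1/2}$-net with log-cardinality $O(w^2p/\eta^2)=o(p)$.

Combine this net with an $\eta$-grid of $[-1,1]$. We obtain a set $\mathcal N\subset\mathcal K$ of cardinality $e^{o(p)}$ and a map $\pi:\mathcal K\to\mathcal N$ with $|h-\pi h|\le2\eta p^{-1/2}$. Furthermore,
$$\sup_{h\in\mathcal K}|\zeta(h-\pi h)|\ \text{ is negligible at scale }1.\tag{5.3}$$
For the $\mathcal K_1$ component, Lemma 2.1 bounds the $L^p$ norm by $O(w+\eta)+o(1)$. For the other component, which is at most $\eta|\zeta(h_0)|$, use (4.2) at $\pm ph_0$.

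**Upper bound.** For $h\in\mathcal N$ let $y_h=\sqrt{2tp}\,|h|+\delta$ and $\lambda=2tp/y_h$. Then $\lambda^2|h|^2\le2tp$ and $\lambda|h|_\infty\to0$. Chernoff's bound and (4.2) give
$$P(\zeta(h)>y_h)\le e^{-tp+o(p)}.$$
This is uniform in $h$, because (4.2) holds for every admissible sequence.

By a union bound and (5.3), outside an event of probability $e^{-tp+o(p)}$,
$$\sup_{h\in\mathcal K}\big(\zeta(h)-\sqrt{2tp}\,|h|\big)\le3\delta .$$
By convex duality, the left side equals $\operatorname{dist}(\mathcal L(Z,N),\mathcal L\mathbb B)$.

**Lower bound.** Write $h_*=(u,v)$. The coordinates of $u$ exceeding $\eta'$ in absolute value have $\ell^1$ norm at most $2tp/\eta'$. By (5.2), deleting them changes $\mathcal Lh_*$ by $o(1)$ if $\eta'\to0$ slowly. So we may assume $|h_*|_\infty\to0$.

Let $d\tilde P/dP=e^{\zeta(h_*)}/Ee^{\zeta(h_*)}$. For $h\in\mathcal N\cup\{h_*/p\}$ and fixed $\lambda\in\mathbb R$, (4.2) gives
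$$\log\tilde Ee^{\lambda p(\zeta(h)-\langle h,h_*\rangle)}\le C\lambda^2p+o(p).$$
Thus, for any fixed $\delta'\in(0,\delta)$, with $\tilde P$-probability tending to one, $|\zeta(h)-\langle h,h_*\rangle|\le\delta'$ for all these $h$. The density $d\tilde P/dP$ has second moment $e^{O(p)}$, so (5.3) also holds under $\tilde P$.

Hence, with $\tilde P$-probability tending to one,
$$|\mathcal L(Z,N)-\mathcal Lh_*|_*\le3\delta\qquad\text{and}\qquad d\tilde P/dP\le e^{|h_*|^2/2+\delta'p+o(p)}.$$
Change the measure back and let $\delta'\downarrow0$. ∎

**Proof of Theorem 4.** Since $G(y)=EF_K(y+W_0^K)$, (3.1) gives
$$|F_K(y)-G(y)|\lesssim\tau_K(|y|+\tau_K)^{\mu-1}.$$
By Hölder's inequality,
$$\sum_{i=1}^n|F_K-G|(W_i^K)\lesssim n^{1/\mu}\tau_K\big(|A_KZ|_\mu+n^{1/\mu}\tau_K\big)^{\mu-1}.$$
This has $L^p$ norm $o(z)$ by Lemma 2.1 and (5.1). By (3.3) and Proposition 4.2, $S_n-\hat\Phi(Z,N)$ is therefore negligible at scale $z$, where
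$$\hat\Phi(u,v)=\sum_{i=1}^nG((A_Ku)_i)+\beta\sum_{j=1}^nu_j+b_nv.$$
By (3.2) and Hölder's inequality, $\hat\Phi/z$ is a function of $\mathcal L(u,v)$ that is Lipschitz on bounded sets, uniformly in $n$. So Proposition 5.1 proves the theorem with $\hat\Phi$ and $\mathbb B$ in place of $\Phi_n$ and $B(tp)$.

It remains to pass to the continuum. Put $\bar u_j=\int_{j-1}^ju$. The map $(u,v)\mapsto(\bar u,v)$ sends $B(tp)$ onto $\mathbb B$. We show that $\hat\Phi(\bar u,v)-\Phi_n(u,v)=o(z)$ uniformly on $B(tp)$.

Since $a_l\sim l^{-\alpha}$ and $K\to\infty$, on $(0,n)$ we can write
$$Tu-(A_K\bar u)_{\lceil\cdot\rceil}=r_1+r_2,\qquad |r_1|\le o(1)\,T|u|,\qquad |r_2|\le|u|*(s^{-\alpha}\mathbf 1_{0<s<K}).$$
Thus $|r_1|_\mu=o(z^{1/\mu})$ and $|r_2|_q\lesssim\sqrt p$. Young's inequality gives $|r_2|_2^2\lesssim pK^{1-D}$.

If $mD<2$, Hölder's inequality or interpolation gives
$$|r_1+r_2|_{L^\mu(0,n)}=o(z^{1/\mu}),\tag{5.4}$$
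and (3.2) finishes the proof.

If $mD\ge2$, then $r_1$ is handled in the same way, and $|r_2|_2^2\lesssim z^DK^{1-D}=o(z)$. Since $m-1\ge q/2\ge1$, (3.2) gives
$$|G(y-r)-G(y)|\lesssim|r||y|^{q/2}+r^2.$$
By Cauchy–Schwarz and $\int|Tu|^q\lesssim z$, the term $r_2$ contributes $o(z)$. ∎

## 6. The variational problem

The operator $T$ is a Fourier multiplier of modulus $\Gamma(1-\alpha)|\xi|^{\alpha-1}$. It maps $L^2(\mathbb R)$ bijectively onto the homogeneous Sobolev space $\{h\in L^q:\mathcal E(h)<\infty\}$, and $\frac12|u|_2^2=\mathcal E(Tu)$, where
$$\mathcal E(h)=C_\alpha\iint(h(s)-h(t))^2|s-t|^{D-2}\,ds\,dt.$$
This space contains $C_c^\infty$. The criteria for $\kappa<\infty$ follow by testing with functions that are constant on a long interval. Positivity of $\kappa$ follows from $|Tu|_q\lesssim|u|_2$ and (3.2).

The energy $\mathcal E$ is invariant under translations and reflections, and $\mathcal E(h(\cdot/\lambda))=\lambda^D\mathcal E(h)$.

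**Lemma 6.1.** As $p/n^D\to0$,
$$\sup_{\mathcal E(h)\le p}\int_0^nG(h)=(\kappa^{-\mu/2}+o(1))\rho_n(p).$$

*Proof.* Suppose $mD<2$, and let $r=\min(m+1,q)>m$. Then $|G(y)-gy^m|\lesssim|y|^r$. By (2.1), replacing $G(y)$ by $gy^m$ costs $O(n(p/n^D)^{r/2})=o(\rho_n(p))$. For $gy^m$, the assertion is exact by scaling.

Suppose $mD\ge2$. By scaling, $\kappa$ is the best constant in the inequality
$$\int_HG(h)\le(\mathcal E(h)/\kappa)^{1/D},\qquad H\text{ any half-line}.\tag{6.1}$$
With $R=n/p^{1/D}\to\infty$, we must show that $\sup_{\mathcal E(h)\le1}\int_0^RG(h)\to\kappa^{-1/D}$. A fixed near-optimizer of (6.1) gives the lower bound. For the upper bound we use a splitting of concentration-compactness type.

Let $g_+=\max(0,\limsup_{y\to0}G(y)/|y|^q)$. Apply (6.1) to $\pm\lambda^{-D/2}|h|(\cdot/\lambda)$ on $(-\lambda b,\infty)$, and let $\lambda\to\infty$ and then $b\to\infty$. This gives
$$g_+\int_{\mathbb R}|h|^q\le(\mathcal E(h)/\kappa)^{1/D}.\tag{6.2}$$

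Now let $\mathcal E(h)\le1$. For $\eta>0$ put $h_1=\max(-\eta,\min(h,\eta))$ and $h_2=h-h_1$. Both are nondecreasing functions of $h$, so $\mathcal E(h_1)+\mathcal E(h_2)\le1$. By (3.2),
$$|G(h)-G(h_1)-G(h_2)|\lesssim\eta|h|^{q-1}\mathbf 1_{|h|>\eta}.$$
Summed over dyadic $\eta$, the right side is $O(|h|^q)$. Given $J$, we can therefore choose $\eta\in[2^{-2J},2^{-J}]$ for which its integral is $O(1/J)$. By (6.2),
$$\int_0^RG(h_1)\le(\mathcal E(h_1)/\kappa)^{1/D}+o_{J\to\infty}(1).$$

Next, $|h_2|_2^2\le\eta^{2-q}|h|_q^q\le C_J$. Choose an interval in $[0,R]$ of length $\sqrt R$ on which $\int|h|^q\lesssim R^{-1/2}$. Choose $O(R^{-1/2})$-Lipschitz functions with $\varphi_1^2+\varphi_2^2=1$, such that $\varphi_1=1$ to the left of this interval and $\varphi_2=1$ to its right. Then
$$\int_0^RG(h_2)=\int_0^\infty G(\varphi_1h_2)+\int_{-\infty}^RG(\varphi_2h_2)+O(R^{-1/2}).$$
Expanding the squares gives
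$$\sum_i\mathcal E(\varphi_ih_2)-\mathcal E(h_2)=C_\alpha\iint h_2(s)h_2(t)\sum_i(\varphi_i(s)-\varphi_i(t))^2|s-t|^{D-2}\,ds\,dt\lesssim C_JR^{(D-1)/2}.$$
Apply (6.1) to both pieces and use the superadditivity of $e\mapsto e^{1/D}$. Letting $R\to\infty$ and then $J\to\infty$ completes the proof. ∎

**Proof of Theorem 1.** Let $H_n(p)=\sup_{B(p)}\Phi_n$. By (2.1) and (3.2), $H_n(p)\lesssim z_n(p)$. For $p=o(n^D)$ we have both
$$H_n(p)\ge b_n\sqrt{2p}\qquad\text{and}\qquad H_n(p)\ge(\kappa^{-\mu/2}+o(1))\rho_n(p)-s_n\sqrt{2p}.$$
Hence $H_n(p)\asymp z_n(p)$. Moreover,
$$H_n(p)\sim\begin{cases}s_n\sqrt{2p}&\text{if }\rho_n(p)\ll s_n\sqrt p,\\ \kappa^{-\mu/2}\rho_n(p)&\text{if }\rho_n(p)\gg s_n\sqrt p.\end{cases}\tag{6.3}$$

For each $\lambda>1$ we also have
$$\liminf_n\frac{H_n(\lambda p)-H_n(p)}{z_n(p)}>0.\tag{6.4}$$
Along subsequences with $s_n\sqrt p=o(z_n(p))$, this follows from (6.3). Along subsequences with $s_n\sqrt p\gtrsim z_n(p)$, replace $v$ by $(v^2+2(\lambda-1)p)^{1/2}$ and use $b_n\asymp s_n$.

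Now take $p=R_n(x)$. The assumptions on $x$ and the bounds on $H_n$ imply that $p\to\infty$ and $p=o(n^D)$. For each $\lambda>1$,
$$H_n(p/\lambda)\le x\le H_n(\lambda p).\tag{6.5}$$
By (6.4), there is $c>0$ such that, for large $n$,
$$H_n(p/\lambda^2)+cz_n(p)\le x\le H_n(\lambda^2p)-cz_n(p).$$
Theorem 4 therefore gives
$$\lambda^{-2}+o(1)\le-p^{-1}\log P(S_n\ge x)\le\lambda^2+o(1).$$
Letting $\lambda\downarrow1$ proves the first assertion.

If $mD\ge1$, the functions $s_n\sqrt p$ and $\rho_n(p)$ cross at a value of order $x_n^*$. Since $x\asymp z_n(p)$, the table follows from (6.3) and (6.5).

For (1.1), it suffices to prove that
$$H_n(p)=\max_{p_1+p_2=p}\big\{s_n\sqrt{2p_1}+\kappa^{-\mu/2}\rho_n(p_2)\big\}+o(z_n(p)).\tag{6.6}$$
Indeed, the right side of (1.1) is the inverse function of this maximum. The maximum grows by a factor of at least $\sqrt\lambda$ when $p$ is multiplied by $\lambda>1$, so (6.5) applies.

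If $\beta=0$, then (6.6) is immediate from Lemma 6.1. If $mD>2$, let $e=n^{-1/2}\mathbf 1_{[0,n]}$. For $|c|\lesssim\sqrt p$,
$$\int_0^n|T(ce)|^m\lesssim n(p/n^D)^{m/2}=o(p^{1/D}).$$
By (3.2) and Hölder's inequality, adding $ce$ to $u$ changes $\int_0^nG(Tu)$ by $o(p^{1/D})$, uniformly for $|u|_2^2\lesssim p$. Also, $\beta\sqrt n\,c+b_nv$ has maximum $s_n\sqrt{2p_1}$ over $c^2+v^2\le2p_1$.

Decomposing $u$ along $e$ and $e^\perp$ gives the upper bound in (6.6). For the lower bound, the near-optimizers in Lemma 6.1 are dilations of a fixed function to a scale $o(n)$. They are therefore asymptotically orthogonal to $e$, and we may add $ce$ to them. ∎

We now use the Freidlin–Wentzell criterion [FW, Chapter 3]. For a good rate function, the LDP is equivalent to two bounds of the form in Theorem 4: an upper bound on the distance to each level set, and a local lower bound.

**Proof of Corollary 2.** Suppose $x_n=o(x_n^*)$, and take $p=x_n^2/s_n^2$. Then $z\sim x_n$, and $\int_0^nG(Tu)=o(z)$ on each $B(tp)$. Theorem 4 gives the Gaussian LDP.

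Conversely, suppose $x_n\gtrsim x_n^*$ along a subsequence. Replacing $F$ by $-F$ if necessary, assume $\kappa<\infty$. Since $H_n\gtrsim\rho_n$, for fixed $y>0$ and large $n$,
$$R_n(yx_n)\le Cn^D(yx_n/n)^{2/\mu}\le C'y^{2/\mu}x_n^2/s_n^2,$$
with $C'$ independent of $y$. Here $\mu\ge2$, so by Theorem 1 this contradicts the rate $y^2/2$ for large $y$. ∎

## 7. Proof of Theorem 3

Take $p=n^D$, so that $z\sim n$.

(a) For $u=n^{(D-1)/2}w(\cdot/n)$ we have $|u|_2^2=p|w|_2^2$ and $Tu=(Tw)(\cdot/n)$. So on each $B(tp)$,
$$\Phi_n(u,v)/n=\int_0^1G(Tw)+o(1).$$
The operator $T:L^2(\mathbb R)\to L^1(0,1)$ is compact by Rellich's theorem, and $G$ is Lipschitz. Hence $I$ is good, and Theorem 4 gives the LDP.

(b) Apply Proposition 5.1 and (5.4) with $F(x)=x$, so that $\mu=1$ and $K=\lceil\varepsilon n\rceil$. They show that $t\mapsto W^K_{\lceil nt\rceil}$ satisfies the LDP in $L^1(0,1)$, with speed $n^D$ and good rate
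$$h\mapsto\inf\{\tfrac12|u|_2^2:Tu=h\text{ on }(0,1)\}.$$
The map $h\mapsto\int_0^1P_{h(t)}dt$ is continuous. By contraction, $n^{-1}\sum_iP_{W_i^K}$ satisfies the asserted LDP.

It remains to prove exponential equivalence. The weak topology is metrized by countably many bounded Lipschitz cylinder functions. Fix one, $\varphi$, and put $\varphi_i=\varphi(X_{i-r},\dots,X_{i+r})$. We must show that $\sum_i(\varphi_i-\int\varphi\,dP_{W_i^K})$ is negligible at scale $n$.

For $k\ge-r$,
$$\big|E[\varphi_i|\mathcal F_{i-k}]-E[\varphi_i|\mathcal F_{i-k-1}]\big|\lesssim(1+|k|)^{-\alpha}(1+|Z_{i-k}|).$$
Applying Lemma 2.3 for each $k<K$ gives
$$\Big\|\sum_{i=1}^n\big(\varphi_i-E[\varphi_i|\mathcal F_{i-K}]\big)\Big\|_p\lesssim\sqrt{np}\,K^{1-\alpha}=o(n).$$
Since $\varphi$ is Lipschitz,
$$\Big|E[\varphi_i|\mathcal F_{i-K}]-\int\varphi\,dP_{W_i^K}\Big|\lesssim\tau_K+\sum_{|j|\le r}\Big|\sum_{l\ge K}(a_{l+j}-a_l)Z_{i-l}\Big|.$$
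By Lemma 2.1, the right side has $L^p$ norm at most
$$C_r\Big(\tau_K+\varepsilon^{-\alpha}\sup_{l\ge K/2}l^\alpha|a_{l+1}-a_l|\Big).$$
Because $a_l\sim l^{-\alpha}$, this tends to zero for every $r$ if $\varepsilon\to0$ slowly enough. This proves exponential equivalence, and hence the theorem. ∎

## References

[A] F. Augeri, Nonlinear large deviation bounds with applications to Wigner matrices and sparse Erdős–Rényi graphs, *Ann. Probab.* 48 (2020).

[BD] E. Bolthausen, J.-D. Deuschel, Critical large deviations for Gaussian fields in the phase transition regime I, *Ann. Probab.* 21 (1993).

[BM] P. Breuer, P. Major, Central limit theorems for non-linear functionals of Gaussian fields, *J. Multivariate Anal.* 13 (1983).

[BrD] W. Bryc, A. Dembo, Large deviations for quadratic functionals of Gaussian processes, *J. Theoret. Probab.* 10 (1997).

[CD] P. Caputo, J.-D. Deuschel, Critical large deviations in harmonic crystals with long-range interactions, *Ann. Probab.* 29 (2001).

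[ChD] S. Chatterjee, A. Dembo, Nonlinear large deviations, *Adv. Math.* 299 (2016).

[DGW] H. Djellout, A. Guillin, L. Wu, Moderate deviations for non-linear functionals and empirical spectral density of moving average processes, arXiv:math/0405521.

[DM] R. Dobrushin, P. Major, Non-central limit theorems for non-linear functionals of Gaussian fields, *Z. Wahrsch. Verw. Gebiete* 50 (1979).

[DV] M. Donsker, S. R. S. Varadhan, Large deviations for stationary Gaussian processes, *Comm. Math. Phys.* 97 (1985).

[FW] M. Freidlin, A. Wentzell, *Random Perturbations of Dynamical Systems*, Springer.

[GR] L. Goldstein, G. Reinert, Stein's method and the zero bias transformation with application to simple random sampling, *Ann. Appl. Probab.* 7 (1997).

[GS] S. Ghosh, G. Samorodnitsky, The effect of memory on functional large deviations of infinite moving average processes, *Stochastic Process. Appl.* 119 (2009).

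[HH] H.-C. Ho, T. Hsing, Limit theorems for functionals of moving averages, *Ann. Probab.* 25 (1997).

[L] M. Ledoux, Sur les déviations modérées des sommes de variables aléatoires vectorielles indépendantes de même loi, *Ann. Inst. H. Poincaré Probab. Statist.* 28 (1992).

[LT] M. Ledoux, M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.

[PSZW] M. Peligrad, H. Sang, Y. Zhong, W. B. Wu, Exact moderate and large deviations for linear processes, arXiv:1111.0537.

[ST] M. Schulte, C. Thäle, Cumulants on Wiener chaos: moderate deviations and the fourth moment theorem, arXiv:1410.7964.

[T] M. Talagrand, A new isoperimetric inequality and the concentration of measure phenomenon, *Lecture Notes in Math.* 1469 (1991).

[Ta] M. Taqqu, Convergence of integrated processes of arbitrary Hermite rank, *Z. Wahrsch. Verw. Gebiete* 50 (1979).

[Ts] B. Tsirelson, Moderate deviations for log-like functions of stationary Gaussian processes, arXiv:math/0703289.

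[VM] A. Valov, B. Meerson, Dynamical large deviations of the fractional Ornstein–Uhlenbeck process, arXiv:2412.02398.

[W1] L. Wu, On large deviations for moving average processes, in *Probability, Finance and Insurance*, World Scientific, 2004.

[W2] W. B. Wu, Nonlinear system theory: another look at dependence, *Proc. Natl. Acad. Sci. USA* 102 (2005).
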